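\documentclass{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\calQ{\mathcal{Q}}
\def\bfE{\mathbf{E}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\def\la{\lambda}
\def\de{\delta}
\def\al{\alpha}
\def\be{\beta}
\def\cg{\check{\gamma}}
\def\id{\mathsf{id}}
\def\dyn{\mathsf{d}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Direct Proofs of the Elliptic Billey and Pipe Dream Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart, Xiong, and Zhong proved a Billey-type formula for the localizations of
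elliptic Schubert classes in arbitrary type, and a pipe dream formula for their
representatives in type $A$. We give simpler proofs of both. The first formula
is obtained by iterating a single identity of rank one, without 3D mirror
symmetry, the Langlands dual group, or $R$-matrices. The second is obtained by
substituting a fixed point into the pipe dream sum, without any recursion. We
also give a short type-independent proof of the Weyl group relations on which
the definition of the classes rests, so that only textbook facts about theta
functions and root systems are assumed.
\end{abstract}

\maketitle

\section{Introduction}

A torus equivariant class on a flag manifold is determined by its values at the
fixed points. For Schubert classes these values are sums over subwords. This is
due to Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil} in cohomology, and
to Graham and Willems \cite{Gra,Wil} in $K$-theory. Elliptic classes of Schubert
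varieties were introduced by Rim\'anyi and Weber \cite{RW1}. They depend on a
second family of variables, the \emph{dynamical parameters}, on which a second
copy of the Weyl group acts. Lenart, Xiong, and Zhong \cite{LXZ} found the
subword formula and the pipe dream formula for the dual classes $\bfE_w$. The
purpose of this paper is to prove their two theorems directly from the
definitions.

Both statements involve the following ratios of Jacobi theta functions:
\begin{equation}\label{eq:PQ}
\P(x,y)=\frac{\theta(x-y)\theta(\hbar)}{\theta(y+\hbar)\theta(x)},\qquad
\Q(x,y)=\frac{\theta(x+\hbar)\theta(y)}{\theta(y+\hbar)\theta(x)}.
\end{equation}
Let $W$ be the Weyl group of a reductive group. Each root $\al$ has an
equivariant parameter $z_\al$, and each coroot $\al^\vee$ has a dynamical
parameter $\la_{\al^\vee}$. The main theorem is the elliptic Billey formula
\cite[Theorem 1.1]{LXZ}.

\begin{Th}[Theorem \ref{th:Billey}]\label{th:A}
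Let $u,w\in W$, and let $u=s_{i_1}\cdots s_{i_\ell}$ be any decomposition into
simple reflections, reduced or not. Then
$$
\bfE_w(u)=\sum_J\ \prod_{j\in J}\Q(\la_{\cg_j^J},z_{\be_j})
\prod_{j\notin J}\P(\la_{\cg_j^J},z_{\be_j}),\qquad
\left\{\begin{aligned}
\be_j&=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j},\\
\cg_j^J&=s_{i_\ell}^{\epsilon_\ell}\cdots
s_{i_{j+1}}^{\epsilon_{j+1}}\al_{i_j}^\vee .
\end{aligned}\right.
$$
Here $\epsilon_j$ is $1$ for $j\in J$ and $0$ otherwise, and $J$ runs over the
subsets of $\{1,\ldots,\ell\}$ with
$s_{i_1}^{\epsilon_1}\cdots s_{i_\ell}^{\epsilon_\ell}=w$.
\end{Th}

The proof in \cite{LXZ} introduces the operators of the Langlands dual group and
establishes the 3D mirror symmetry of \cite{RW2,LZZ} by matching two recursions.
It deduces a third recursion from that symmetry, solves it by a product of
dynamical $R$-matrices, and expands the product
\cite[Theorem 3.6, Proposition 3.7, Theorems 4.2 and 4.5]{LXZ}.

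We replace this chain by one induction, Lemma \ref{lem:expand}. By definition,
$\bfE_w(u)$ is a coefficient in the expansion of the group element $\de_u$ in
the Demazure--Lusztig operators. The formula defining the operator $T_i$ can be
rearranged as
$$
\de_{vs_i}=\P(\la_{\al_i^\vee},z_{v\al_i})\,\de_v
+\Q(\la_{\al_i^\vee},z_{v\al_i})\,\de_i^\dyn\,\de_v\,T_i ,
$$
and iterating this gives the theorem. Without dynamical parameters, such
expansions are a familiar part of the method of Kostant and Kumar \cite{KK}. The
closest argument is that of Mihalcea, Naruse, and Su \cite[\S4]{MNS}; see also
\cite{NN} and \cite[\S3]{GK}. The additional point here is that the dynamical
reflection $\de_i^\dyn$ can be moved to the left of $\de_v$ while $T_i$ stays on
the right. This is exactly the shape of the basis that defines $\bfE_w$. Mirror
symmetry then becomes a by-product (Remark \ref{rmk:mirror}).

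The second theorem \cite[Theorem 1.2]{LXZ} concerns the \emph{generic pipe
dreams} of Knutson and Zinn-Justin \cite{KZ2}. We recall them and their elliptic
weights in Section \ref{sec:gpd}.

\begin{Th}[Theorem \ref{th:pipe}]\label{th:B}
For $w\in S_n$, let $\mathcal{E}_w(x,y,\la)$ be the sum of the weights of the
generic pipe dreams of $w$. Then $\mathcal{E}_w$ represents $\bfE_w$: for each
$u\in S_n$, the substitution $x_i=z_{u(i)}$, $y_j=z_j$ turns $\mathcal{E}_w$
into $\bfE_w(u)$.
\end{Th}

As in \cite{LXZ}, and following an idea of Buch and Rim\'anyi \cite{BR}, we read
$\mathcal{E}_w$ as a subword sum in $S_{2n}$. From there, \cite{LXZ} derives a
recursion in $w$, computes both sides for the longest permutation, and uses
descending induction. We observe instead that setting $z_{\be_k}=0$ deletes the
$k$-th letter of a word (Lemma \ref{lem:delete}). The substitution can then be
carried out in one line. In $K$-theory, Knutson and Zinn-Justin \cite{KZ1}
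restrict a square wiring diagram to fixed points in the same spirit.

The definition of $\bfE_w$ presupposes that the $T_i$ satisfy the Weyl group
relations. In \cite{LXZ} this is quoted from \cite{RW1}, which relies on the
Borisov--Libgober theory of elliptic classes of singular varieties. So that no
work is hidden in this citation, we derive the relations from the two lemmas
just mentioned and elementary function theory.

Sections \ref{sec:prelim} and \ref{sec:classes} contain notation and
definitions. Theorem \ref{th:A} and its version for partial flag manifolds are
proved in Section \ref{sec:Billey}, and Theorem \ref{th:B} in Section
\ref{sec:pipe}. Appendix \ref{sec:relations} treats the Weyl group relations; a
reader who accepts them from \cite{RW1} can skip it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic functions}
Put
$$
\theta(x)=(e^{\pi ix}-e^{-\pi ix})\prod_{n>0}
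(1-q^ne^{2\pi ix})(1-q^ne^{-2\pi ix}).
$$
For $x$ in a lattice $\Lambda$, we regard $\theta(x)$ as an element of the domain
$\mathbb{Q}[\Lambda][[q]]$, where the group algebra $\mathbb{Q}[\Lambda]$ has
basis $e^{\pi ix}$, $x\in\Lambda$. It is odd in $x$, and it is zero only for
$x=0$. The following identities can be read off from \eqref{eq:PQ}:
\begin{gather}
\Q(x,y)\Q(y,x)=1,\qquad \Q(x,y)\P(y,x)=-\P(x,y),\label{eq:inv}\\
\P(x,0)=\P(-\hbar,y)=1,\qquad \Q(x,0)=\Q(-\hbar,y)=0.\label{eq:values}
\end{gather}
Outside the appendix and Example \ref{eg:two}, we use nothing else about
$\theta$.

\subsection{Root systems}
Fix a reductive group $G$, a Borel subgroup, and a maximal torus in it, with
character lattice $X^*$ and cocharacter lattice $X_*$. We write $\al_i$ for the
simple roots and $s_i\in W$ for the simple reflections. A \emph{word for $u$} is
a sequence $\bi=(i_1,\ldots,i_\ell)$ with $u=s_{i_1}\cdots s_{i_\ell}$; it need
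not be reduced. A standard parabolic subgroup $P$ has a set $\Sigma_P$ of simple
roots and a Weyl group $W_P$. The minimal representatives of $W/W_P$ form the
set
$$W^P=\{w\in W: w\al>0\text{ for all }\al\in\Sigma_P\}.$$

\section{Elliptic Schubert Classes}\label{sec:classes}

In this section, we recall how the classes $\bfE_w$ are defined in
\cite[\S3]{LXZ}.

\subsection{Twisted group algebras}
Let $\Lambda=X^*\oplus X_*\oplus\mathbb{Z}\hbar$, and let $\calQ$ be the
fraction field of $\mathbb{Q}[\Lambda][[q]]$. Elements of the first two summands
of $\Lambda$ are written $z_\be$ and $\la_{\cg}$. The \emph{twisted group
algebra} $\calQ\rtimes\mathbb{Q}[W\times W]$ has the left $\calQ$-basis
$\de_w\de_v^\dyn$, where $w,v\in W$. The elements $\de_w$ and $\de_v^\dyn$ form
two commuting copies of $W$, and
$$
\de_w\,a={}^{w}a\,\de_w,\qquad \de_v^\dyn\,a={}^{v^\dyn}a\,\de_v^\dyn
\qquad(a\in\calQ).
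$$
Here $w$ acts only on the $z$-variables, by $z_\be\mapsto z_{w\be}$, and
$v^\dyn$ acts only on the $\la$-variables, by $\la_{\cg}\mapsto\la_{v\cg}$. We
abbreviate $\de_i=\de_{s_i}$ and $\de_i^\dyn=\de_{s_i}^\dyn$.

\subsection{Elliptic Schubert classes}
The \emph{elliptic Demazure--Lusztig operators} are
\begin{equation}\label{eq:T}
T_i=\de_i^\dyn\big(\P(z_{\al_i},\la_{\al_i^\vee})
+\Q(z_{\al_i},\la_{\al_i^\vee})\de_i\big).
\end{equation}
For a word $\bi$, put $T_\bi=T_{i_1}\cdots T_{i_\ell}$. If $\bi$ is a reduced
word for $w$, multiplying out gives
\begin{equation}\label{eq:triangular}
\de^\dyn_{w^{-1}}T_\bi\in\calQ^\times\de_w+\sum_{v<w}\calQ\,\de_v .
\end{equation}
Hence any choice of one reduced word for each $w$ gives a left $\calQ$-basis of
$\bigoplus_w\calQ\,\de_w$.

\begin{Prop}[\cite{RW1}]\label{prop:relations}
The operators $T_i$ satisfy $T_i^2=1$ and the braid relations. Equivalently,
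$T_w:=T_\bi$ is the same for all words $\bi$ for $w$.
\end{Prop}

A proof is given in Appendix \ref{sec:relations}.

\begin{Def}\label{def:E}
The \emph{elliptic Schubert classes} are the functions $\bfE_w\colon W\to\calQ$
determined by
$$\de_u=\sum_{w\in W}\bfE_w(u)\,\de^\dyn_{w^{-1}}T_w\qquad(u\in W).$$
\end{Def}

\section{Elliptic Billey Formula}\label{sec:Billey}

In this section, we prove Theorem \ref{th:A} and then specialize it in the two
ways suggested by \eqref{eq:values}.

\subsection{Billey-type formula}
Let $\bi=(i_1,\ldots,i_\ell)$ be a word for $u$, and let
$J\subseteq\{1,\ldots,\ell\}$. With $\epsilon_j$, $\be_j$, $\cg_j^J$ as in
Theorem \ref{th:A}, put
$$
w(J)=s_{i_1}^{\epsilon_1}\cdots s_{i_\ell}^{\epsilon_\ell},\qquad
T_J=T_{i_1}^{\epsilon_1}\cdots T_{i_\ell}^{\epsilon_\ell},\qquad
\wt_\bi(J)=\prod_{j\in J}\Q(\la_{\cg_j^J},z_{\be_j})
\prod_{j\notin J}\P(\la_{\cg_j^J},z_{\be_j}).
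$$
We denote the sum in Theorem \ref{th:A} by $B_w(\bi)=\sum_{w(J)=w}\wt_\bi(J)$.

\begin{Lemma}\label{lem:expand}
For every word $\bi$ for $u$,
$$\de_u=\sum_{J\subseteq\{1,\ldots,\ell\}}\wt_\bi(J)\,\de^\dyn_{w(J)^{-1}}T_J .$$
\end{Lemma}

\begin{proof}
Solving \eqref{eq:T} for $\de_i$ by means of \eqref{eq:inv} gives
$\de_i=\P(\la_{\al_i^\vee},z_{\al_i})+\Q(\la_{\al_i^\vee},z_{\al_i})\de_i^\dyn T_i$.
Multiply on the left by $\de_v$, which commutes with $\de_i^\dyn$:
\begin{equation}\label{eq:key}
\de_{vs_i}=\P(\la_{\al_i^\vee},z_{v\al_i})\,\de_v
+\Q(\la_{\al_i^\vee},z_{v\al_i})\,\de_i^\dyn\,\de_v\,T_i .
\end{equation}
The lemma is trivial for the empty word. Assume it for a word $\bk$ for $v$ of
length $\ell-1$, and let $\bi=(\bk,i)$, so that $\be_\ell=v\al_i$. Inserting the
expansion of $\de_v$ into \eqref{eq:key} expresses $\de_{vs_i}$ as the sum over
$K\subseteq\{1,\ldots,\ell-1\}$ of
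$$
\P(\la_{\al_i^\vee},z_{\be_\ell})\wt_\bk(K)\,\de^\dyn_{w(K)^{-1}}T_K
\;+\;\Q(\la_{\al_i^\vee},z_{\be_\ell})\;{}^{s_i^\dyn}\!\wt_\bk(K)\,
\de^\dyn_{(w(K)s_i)^{-1}}T_KT_i .
$$
These are the terms $J=K$ and $J=K\cup\{\ell\}$ of the required sum. Indeed,
$\cg_\ell^J=\al_i^\vee$ in both cases, while for $j<\ell$ the coroot $\cg_j^J$
is $\cg_j^K$ in the first case and $s_i\cg_j^K$ in the second.
\end{proof}

\begin{Th}\label{th:Billey}
For every word $\bi$ for $u$ and every $w\in W$, we have $\bfE_w(u)=B_w(\bi)$.
\end{Th}

\begin{proof}
In Lemma \ref{lem:expand} we have $T_J=T_{w(J)}$. Now compare coefficients with
Definition \ref{def:E}.
\end{proof}

\begin{Rmk}\label{rmk:mirror}
The Langlands dual operators are
$T_i^\dyn=\de_i(\P(\la_{\al_i^\vee},z_{\al_i})
+\Q(\la_{\al_i^\vee},z_{\al_i})\de_i^\dyn)$. Multiplying out, and moving all
group elements to the right, gives
$$
\de_u\,T^\dyn_{i_\ell}\cdots T^\dyn_{i_1}
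=\sum_J\wt_\bi(J)\,\de^\dyn_{w(J)^{-1}}=\sum_w\bfE_w(u)\,\de^\dyn_{w^{-1}} .
$$
This is the mirror symmetry identity from which the proof in \cite{LXZ} starts.
We will not need it.
\end{Rmk}

\subsection{Deleting a letter}
A \emph{specialization} is a homomorphism $\phi$ from $\Lambda$ to a lattice
such that $\phi(\la_{\be^\vee})\neq0$ and $\phi(z_\be+\hbar)\neq0$ for all roots
$\be$. It induces a ring homomorphism, also written $\phi$, on the ring obtained
from $\mathbb{Q}[\Lambda][[q]]$ by inverting all $\theta(\la_{\be^\vee})$ and
$\theta(z_\be+\hbar)$. This ring contains every factor of every weight
$\wt_\bi(J)$.

If $\bi$ is a word for $u$, omitting its $k$-th letter gives a word
$\bi\setminus k$ for $s_{\be_k}u$.

\begin{Lemma}\label{lem:delete}
If $\phi$ is a specialization with $\phi(z_{\be_k})=0$, then
$\phi(B_w(\bi))=\phi(B_w(\bi\setminus k))$.
\end{Lemma}

\begin{proof}
By \eqref{eq:values}, the $k$-th factor of $\wt_\bi(J)$ becomes $0$ if $k\in J$
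and $1$ if $k\notin J$. A subset $J$ avoiding $k$ is a set of positions of
$\bi\setminus k$, with the same product $w(J)$ and the same coroots $\cg_j^J$.
The roots of $\bi\setminus k$ are $\be_j$ for $j<k$, and
$s_{\be_k}\be_j\in\be_j+\mathbb{Z}\be_k$ for $j>k$. So the remaining factors
agree after applying $\phi$.
\end{proof}

\begin{Coro}\label{coro:reflect}
If $\be$ is a root and $\phi$ is a specialization with $\phi(z_\be)=0$, then
$\phi(\bfE_w(u))=\phi(\bfE_w(s_\be u))$ for all $u,w\in W$.
\end{Coro}

\begin{proof}
Write $\be=v\al_i$. Concatenate a word for $v$, the letter $i$, and a word for
$s_iv^{-1}u$. This is a word for $u$ in which the middle letter has root $\be$.
Apply Theorem \ref{th:Billey} and Lemma \ref{lem:delete}.
\end{proof}

\subsection{Parabolic version}
Let $[\,\cdot\,]_P$ be the map from $\Lambda$ to its largest torsion-free
quotient in which $\la_{\al^\vee}=-\hbar$ for all $\al\in\Sigma_P$. It is a
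specialization, since the coefficients of a coroot in the simple coroots have a
nonzero sum. The elliptic Schubert classes of $G/P$ are defined by
$\bfE_w^P(u)=[\bfE_w(u)]_P$. For a subset $J$, put
$$
w_j=s_{i_j}^{\epsilon_j}\cdots s_{i_\ell}^{\epsilon_\ell},\qquad
w_{\ell+1}=\id,\qquad\text{so that}\qquad \cg_j^J=w_{j+1}^{-1}\al_{i_j}^\vee .
$$
The next statement is \cite[Theorem 4.6 and Lemma 3.10]{LXZ}. The argument for
(1) is essentially the one given there.

\begin{Th}\label{th:para}
Let $\bi$ be a word for $u$, and let $w\in W$.
\begin{enumerate}
\item $\bfE_w^P(u)$ is the sum of $[\wt_\bi(J)]_P$ over those $J$ with $w(J)=w$
for which all $w_j$ lie in $W^P$. In particular, it vanishes if $w\notin W^P$.
\item $\bfE_w^P(uv)=\bfE_w^P(u)$ for all $v\in W_P$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) Suppose that some $w_j\notin W^P$, and take $j$ maximal. Then $j\in J$, and
some $\al\in\Sigma_P$ satisfies $w_{j+1}\al>0$ and $s_{i_j}w_{j+1}\al<0$. This
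forces $w_{j+1}\al=\al_{i_j}$, that is, $\cg_j^J=\al^\vee$. So $[\wt_\bi(J)]_P$
has the factor $\Q(-\hbar,z_{\be_j})=0$.

(2) It is enough to take $v=s_i$ with $\al_i\in\Sigma_P$. Append $i$ to $\bi$.
By \eqref{eq:values}, the subsets containing the new position have specialized
weight $0$, and the other subsets keep their specialized weights.
\end{proof}

\section{Pipe Dream Model}\label{sec:pipe}

In this section, $G$ is a general linear group. We write $e_a$ for the standard
basis of $X^*=X_*$, and put $\al_a=e_a-e_{a+1}$, $z_a=z_{e_a}$, and
$\la_a=\la_{e_a}$.

\subsection{Generic pipe dreams}\label{sec:gpd}
Consider an $n\times n$ grid, in which the square $(i,j)$ lies in row $i$ from
the top and column $j$ from the left. We fill it with the following tiles.
$$
\begin{array}{c|l|l}
\text{tile}&\text{pipe segments}&\text{weight in the square }(i,j)\\ \hline
\mathtt{X}&\text{left to right, bottom to top}&\Q(\la_a-\la_b,\,y_j-x_i)\\
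\mathtt{B}&\text{left to top, bottom to right}&\P(\la_a-\la_b,\,y_j-x_i)\\
\mathtt{H}&\text{left to right}&\Q(\la_a-c\hbar,\,y_j-x_i)\\
\mathtt{J}&\text{left to top}&\P(\la_a-c\hbar,\,y_j-x_i)\\
\mathtt{I}&\text{bottom to top}&\Q(c\hbar-\la_b,\,y_j-x_i)\\
\mathtt{F}&\text{bottom to right}&\P(c\hbar-\la_b,\,y_j-x_i)\\
\mathtt{O}&\text{none}&1
\end{array}
$$
A \emph{generic pipe dream} of $w\in S_n$ is a filling whose segments join up
into exactly $n$ pipes, where pipe $k$ enters at the left end of row $k$ and
leaves at the top of column $w(k)$. In the table, $a$ is the pipe entering the
tile from the left, $b$ is the pipe entering it from below, and $c$ is the
level, defined as follows.

\begin{Def}\label{def:level}
For a tile containing exactly one pipe, let $m$ be the number of tiles
$\mathtt{H}$ minus the number of tiles $\mathtt{I}$ that this pipe has passed
through earlier. The \emph{level} of the tile is $m$ for $\mathtt{H}$ and
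$\mathtt{J}$, and $m-1$ for $\mathtt{I}$ and $\mathtt{F}$.
\end{Def}

The weight of a pipe dream is the product of the weights of its tiles, and
$\mathcal{E}_w(x,y,\la)$ is the sum of the weights of all generic pipe dreams of
$w$. Remark \ref{rmk:conventions} compares these conventions with \cite{LXZ}.

We now spell out the translation into subwords from \cite[\S6]{LXZ}. Let
$\widehat{\bfE}_w$ be the class of $\operatorname{GL}_{2n}$ indexed by
$w\times\id\in S_n\times S_n\subset S_{2n}$. Let $P$ be the parabolic subgroup
with $W_P=\{\id\}\times S_n$, and let $\sigma\in S_{2n}$ exchange $i$ and $n+i$
for all $i\le n$. The specialization
$$
\phi\colon\quad z_j\mapsto y_j,\quad z_{n+j}\mapsto x_j,\quad
\la_j\mapsto\la_j,\quad \la_{n+j}\mapsto(j-1)\hbar\quad(1\le j\le n),
\qquad \hbar\mapsto\hbar
$$
factors through $[\,\cdot\,]_P$.

\begin{Lemma}\label{lem:grid}
We have $\mathcal{E}_w=\phi(\widehat{\bfE}_w(\sigma))$.
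\end{Lemma}

\begin{proof}
Write the letter $i+j-1$ in the square $(i,j)$, and read the rows from top to
bottom, each from right to left. In one-line notation, row $i$ moves the entry
$n+i$ to the left past $n,n-1,\ldots,1$. So we get a word for $\sigma$, in which
the square $(i,j)$ has root $e_j-e_{n+i}$. This accounts for the arguments
$y_j-x_i$.

Draw a subset $J$ by placing $\mathtt{X}$ in its squares and $\mathtt{B}$ in all
others. Number the left and top edges of $(i,j)$ by $i+j-1$, and its bottom and
right edges by $i+j$. Label each of the $2n$ strands by the number of the edge
where it enters the grid, on the left or at the bottom. Now advance the strands
through the squares in reverse reading order. A square in $J$ applies its simple
transposition to the numbers of the edges they occupy, and any other square
leaves these numbers unchanged. Thus strand $a$ occupies an edge numbered
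$w_{k+1}(a)$ just before the $k$-th square is processed, and it exits at the
edge numbered $w(J)(a)$. In particular, $\cg_k^J=e_a-e_b$, where $a$ and $b$
enter the $k$-th square from the left and from below.

Call the strands $n+1,\ldots,2n$ \emph{ghosts}. The condition in Theorem
\ref{th:para}(1) says that the ghosts stay in order, that is, no two of them
cross. Erasing the ghosts is a bijection from such subsets with
$w(J)=w\times\id$ to the generic pipe dreams of $w$. Its inverse completes
$\mathtt{H},\mathtt{I}$ to $\mathtt{X}$, and $\mathtt{J},\mathtt{F},\mathtt{O}$
to $\mathtt{B}$.

It remains to compare weights. At each moment, order the strands by the numbers
of their edges. A ghost preceded by $c$ ghosts has label $n+1+c$, so $\phi$
sends its variable to $c\hbar$. The two ghosts in a tile $\mathtt{O}$ are
consecutive, and contribute $\P(-\hbar,y_j-x_i)=1$. The number of ghosts
preceding a pipe starts at $0$, rises by one at $\mathtt{H}$, drops by one at
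$\mathtt{I}$, and is otherwise constant. So it is the number $m$ of Definition
\ref{def:level}. On entering $\mathtt{H}$ or $\mathtt{J}$ the ghost comes
immediately after the pipe, so $c=m$. On entering $\mathtt{I}$ or $\mathtt{F}$
it comes immediately before the pipe, so $c=m-1$.
\end{proof}

\subsection{Polynomial representatives}
For $u\in S_n$, write $uz=(z_{u(1)},\ldots,z_{u(n)})$. The next theorem says
that $\mathcal{E}_w$ is a \emph{polynomial representative} of $\bfE_w$. We keep
this term from \cite{LXZ}, although the weights have denominators.

\begin{Th}\label{th:pipe}
For all $u,w\in S_n$, we have $\mathcal{E}_w(uz,z,\la)=\bfE_w(u)$.
\end{Th}

\begin{proof}
Let $\phi_u$ be $\phi$ followed by $x_i\mapsto z_{u(i)}$, $y_j\mapsto z_j$. It
is a specialization, and it kills $z_{u(i)}-z_{n+i}$ for $i=1,\ldots,n$. The
corresponding reflections are the transpositions $t_i=(u(i),\,n+i)$, and
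$t_1\cdots t_n\sigma=u\times u^{-1}$. Lemma \ref{lem:grid}, Corollary
\ref{coro:reflect}, and Theorem \ref{th:para}(2) give, in this order,
$$
\mathcal{E}_w(uz,z,\la)=\phi_u\big(\widehat{\bfE}_w(\sigma)\big)
=\phi_u\big(\widehat{\bfE}_w(u\times u^{-1})\big)
=\phi_u\big(\widehat{\bfE}_w(u\times\id)\big).
$$
A word for $u$ is also a word for $u\times\id$, so
$\widehat{\bfE}_w(u\times\id)=\bfE_w(u)$ by Theorem \ref{th:Billey}. All the
variables in this expression are fixed by $\phi_u$.
\end{proof}

\begin{Eg}\label{eg:two}
For $n=2$, the identity has the two generic pipe dreams
$\left[\begin{smallmatrix}\mathtt{B}&\mathtt{J}\\
\mathtt{J}&\mathtt{O}\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}\mathtt{J}&\mathtt{I}\\
\mathtt{H}&\mathtt{J}\end{smallmatrix}\right]$. Hence
\begin{align*}
\mathcal{E}_\id={}&\P(\la_1-\la_2,y_1-x_1)\,\P(\la_2,y_2-x_1)\,\P(\la_2,y_1-x_2)\\
&+\P(\la_1,y_1-x_1)\,\Q(-\la_2,y_2-x_1)\,\Q(\la_2,y_1-x_2)\,
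\P(\la_2-\hbar,y_2-x_2).
\end{align*}
Put $t=z_1-z_2$. At $u=s_1$ we get $\P(\la_1-\la_2,t)=\bfE_\id(s_1)$. At $u=\id$
we get $\P(\la_2,-t)\P(\la_2,t)+\Q(-\la_2,-t)\Q(\la_2,t)$, which is $1$ by
\eqref{eq:three} below.
\end{Eg}

\begin{Rmk}\label{rmk:conventions}
By Lemma \ref{lem:grid}, our $\mathcal{E}_w$ is the element defined in
\cite[\S6.1]{LXZ}, and our weights agree with the worked examples in
\cite[\S6]{LXZ}. The printed description of the weights there differs from those
examples in three details. It interchanges $a$ and $b$, it has $y_i$ for $y_j$
in four entries, and \cite[Definition 6.5]{LXZ}, read literally, gives
$\mathtt{I}$ and $\mathtt{F}$ the level $m$. The level $m-1$ is the correct one:
with $m$, Example \ref{eg:two} would contain $\Q(\hbar-\la_2,y_2-x_1)$, and the
value at $u=\id$ would not be $1$.
\end{Rmk}

\appendix
\section{The Weyl Group Relations}\label{sec:relations}

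In this appendix, we prove Proposition \ref{prop:relations}. We use
\eqref{eq:triangular} and Lemmas \ref{lem:expand} and \ref{lem:delete}, none of
which depends on it. Besides \cite{RW1}, Yang--Baxter relations for closely
related elliptic operators appear in \cite{KH}. The plan of comparing the top
coefficients and showing that the other differences vanish follows \cite{KK};
see \cite[Proposition 3.1]{MNS}. The vanishing comes from the rigidity principle
that Aganagic and Okounkov \cite{AO} use for the uniqueness of elliptic stable
envelopes.

Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$. We need the following
classical facts \cite[Chapters XX and XXI]{WW}. The function $\theta$ is entire,
its zeros are simple and form the lattice $\mathbb{Z}+\tau\mathbb{Z}$, and
\begin{gather}
\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\,\theta(x),\label{eq:quasi}\\
\theta(a+b)\theta(a-b)\theta(c)^2+\theta(b+c)\theta(b-c)\theta(a)^2
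+\theta(c+a)\theta(c-a)\theta(b)^2=0.\label{eq:three}
\end{gather}
Once denominators are cleared, the identities to be proved are between power
series in $q$ that converge for $|q|<1$. So it is enough to check them for
generic complex values of the variables.

\subsection{The quadratic relation}
Write $z=z_{\al_i}$ and $\la=\la_{\al_i^\vee}$. Then
$$
T_i^2=\big(\P(z,-\la)+\Q(z,-\la)\de_i\big)\big(\P(z,\la)+\Q(z,\la)\de_i\big).
$$
The coefficient of $\de_i$ is $\P(z,-\la)\Q(z,\la)+\Q(z,-\la)\P(-z,\la)$, which
is $0$ because $\theta$ is odd. By \eqref{eq:three}, the remaining term is
$$
\P(z,-\la)\P(z,\la)+\Q(z,-\la)\Q(-z,\la)=
\frac{\theta(z+\la)\theta(z-\la)\theta(\hbar)^2
+\theta(\hbar+z)\theta(\hbar-z)\theta(\la)^2}
{\theta(\hbar+\la)\theta(\hbar-\la)\theta(z)^2}=1 .
$$

\subsection{The braid relations}
Take two distinct simple reflections. They generate a dihedral group $D$ of
order $2m$, whose longest element $u$ has two reduced words $\bi$ and $\bi'$. We
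must show that $T_\bi=T_{\bi'}$. All words below are in these two letters, and
$w$ ranges over $D$.

\smallskip\noindent\emph{Reduction to subword sums.}
Each $w\neq u$ has a unique reduced word, which defines $T_w$. Any word for $w$
of length less than $m$ is brought to this one by cancelling equal adjacent
letters, and we know that $T_i^2=1$. So Lemma \ref{lem:expand} and the linear
independence given by \eqref{eq:triangular} show that
\begin{equation}\label{eq:short}
B_w(\bk)=B_w(\bk')\quad
\text{if $\bk,\bk'$ are words of length less than $m$ for the same element.}
\end{equation}
Lemma \ref{lem:expand} also gives
$$
\de_u=B_u(\bi)\,\de^\dyn_{u^{-1}}T_\bi
+\sum_{w\neq u}B_w(\bi)\,\de^\dyn_{w^{-1}}T_w ,
$$
and likewise for $\bi'$. For both words, the roots $\be_j$ list the set
$N=\{\be>0:u^{-1}\be<0\}$ without repetition. Only the full subset contributes
to $B_u$, and for it $\cg_j^J=-u^{-1}\be_j^\vee$. Hence
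$$B_u(\bi)=B_u(\bi')=\prod_{\be\in N}\Q(-\la_{u^{-1}\be^\vee},z_\be)\neq0 .$$
It therefore suffices to show, for each $w\neq u$, that
$$
F=\big(B_w(\bi)-B_w(\bi')\big)\prod_{\be\in N}
\frac{\theta(z_\be+\hbar)}{\theta(z_\be)}
$$
is zero. Let $L$ be the coweight lattice, that is, the dual of the root lattice.
Fix generic values of $\la$ and $\hbar$, and regard $F$ as a meromorphic
function of $z\in L\otimes\mathbb{C}$, with $z_\be=\langle\be,z\rangle$.

\smallskip\noindent\emph{$F$ is quasi-periodic.}
For either word, the term of $F$ indexed by $J$ is a constant multiple of
\begin{equation}\label{eq:term}
\prod_{j\notin J}\frac{\theta(z_{\be_j}-\la_{\cg_j^J})}{\theta(z_{\be_j})}.
\end{equation}
Let $\mu\in L$, and put $g_j=s_{i_1}\cdots s_{i_j}w_{j+1}$, so that $g_0=w$ and
$g_\ell=u$. The difference $g_{j-1}^{-1}\mu-g_j^{-1}\mu$ is $0$ for $j\in J$.
For $j\notin J$ it is
$$
w_{j+1}^{-1}(1-s_{i_j})s_{i_{j-1}}\cdots s_{i_1}\mu
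=\langle\be_j,\mu\rangle\,\cg_j^J .
$$
Hence $\sum_{j\notin J}\langle\be_j,\mu\rangle\cg_j^J=w^{-1}\mu-u^{-1}\mu$,
which depends neither on $J$ nor on the word. By \eqref{eq:quasi},
\begin{equation}\label{eq:F}
F(z+\mu)=F(z),\qquad F(z+\tau\mu)=c_\mu F(z),\qquad
c_\mu=\exp\big(2\pi i\,\la_{w^{-1}\mu-u^{-1}\mu}\big).
\end{equation}

\smallskip\noindent\emph{$F$ is entire.}
By \eqref{eq:term}, the poles of $F$ are at most simple and lie on the
hyperplanes $z_\be\in\mathbb{Z}+\tau\mathbb{Z}$, $\be\in N$. On $z_\be=0$, Lemma
\ref{lem:delete} replaces $\bi$ and $\bi'$ by two words of length $m-1$ for
$s_\be u$. So $B_w(\bi)-B_w(\bi')$ vanishes there by \eqref{eq:short}, and $F$
has no pole along $z_\be=0$. As $\be$ is conjugate to a simple root, it takes
the value $1$ on some element of $L$. Thus the other hyperplanes are translates
of the hyperplanes $z_\be=0$ by $L+\tau L$, and \eqref{eq:F} excludes poles
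along them too.

\smallskip\noindent\emph{$F$ vanishes.}
Since $w\neq u$, there is $\mu\in L$ with $w^{-1}\mu\neq u^{-1}\mu$. Since $\la$
is generic, $c_\mu\notin q^{\mathbb{Z}}$. For any $z$, the entire function
$t\mapsto F(z+t\mu)$ has period $1$, and so it has a Fourier expansion
$\sum_kf_ke^{2\pi ikt}$. By \eqref{eq:F} we have $q^kf_k=c_\mu f_k$, so every
$f_k$ is zero. Thus $F=0$, which completes the proof of Proposition
\ref{prop:relations}.\qed

\end{document}
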